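\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
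\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Local Well-posedness and Vanishing Elasticity Limit\\ of the Physical Vacuum Problem in\\ Compressible Elastodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free-boundary system of compressible neo-Hookean elastodynamics when the density vanishes on the moving boundary at the physical vacuum rate. The well-posedness theorems known to us for this system require a density bounded away from zero. We prove local well-posedness in the weighted Sobolev spaces of Jang and Masmoudi, for every adiabatic exponent $\gamma>1$, every dimension $d\geq2$ and every smooth bounded initial domain. The initial deformation tensor is smooth and is otherwise subject only to the usual divergence constraint. It need not vanish on the boundary, so the elastic stress may exceed the pressure by an unbounded factor.

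We start from J. Zhang's observation, made for a liquid, that the elastic force is a sum of squares of tangential derivatives which can be treated together with the second time derivative. We show that this structure also produces a symmetric hyperbolic system for the curl of the differentiated flow map. That system takes over the role of the Cauchy invariants, on which the Lagrangian theory of the physical vacuum rests and which elasticity destroys. Our estimates are uniform as the deformation tensor tends to zero, and give convergence to the Euler equations with a rate. The result also covers the shoreline problem in shallow water magnetohydrodynamics.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns an isentropic inviscid elastic medium surrounded by vacuum. At time $t$ it fills a bounded domain $\DD_t\subset\R^d$, $d\geq2$, in which
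\begin{equation}\label{euler}
\begin{cases}
\rho D_tu+\nabla p=\dive(\rho\FF\FF^\top),\\
D_t\rho+\rho\dive u=0,\\
D_t\FF_j=(\FF_j\cdot\nabla)u,\qquad \dive(\rho\FF_j)=0,\qquad j=1,\dots,d.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the density $\rho$ and the deformation tensor $\FF$ with columns $\FF_j$, and $D_t=\p_t+u\cdot\nabla$. The divergence constraint is carried along by the evolution. The pressure is polytropic:
\[
p=\frac{\rho^\gamma}{1+\al},\qquad \gamma>1,\qquad \al:=\frac1{\gamma-1}.
\]
Any other positive constant in front of $\rho^\gamma$ reduces to this one by rescaling $\rho$. With $n$ the outer unit normal and $V(\p\DD_t)$ the normal speed of the boundary, we impose
\begin{equation}\label{bc}
\rho>0\ \text{ in }\DD_t,\qquad \rho=0\ \text{ and }\ V(\p\DD_t)=u\cdot n\ \text{ on }\p\DD_t.
\end{equation}

\paragraph*{Energy conservation law}
Every boundary flux contains a positive power of $\rho$. Regular solutions therefore conserve
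\[
\int_{\DD_t}\Big(\frac12\rho|u|^2+\frac12\rho|\FF|^2+\al p\Big)\,dx .
\]

\paragraph*{Enthalpy formulation}
The enthalpy $\h=\rho^{1/\al}$ is a constant multiple of the squared sound speed. In terms of it, the momentum equation, the continuity equation and the constraint become
\begin{equation}\label{enth}
D_tu-\sum_j(\FF_j\cdot\nabla)\FF_j+\nabla\h=0,\qquad \al D_t\h+\h\dive u=0,\qquad \al\FF_j\cdot\nabla\h+\h\dive\FF_j=0 .
\end{equation}

\paragraph*{Physical constraints}
We assume the physical vacuum condition \cite{Liu}
\begin{equation}\label{pv}
-\infty<\frac{\p\h}{\p n}<0\qquad\text{on }\p\DD_t .
\end{equation}
For a $C^1$ deformation tensor, \eqref{pv} and the last identity in \eqref{enth} force $\FF_j\cdot n=0$ on $\p\DD_t$. So this boundary condition, which has to be prescribed for a liquid, is automatic here. No compatibility conditions are required either.

The tangential components of $\FF$ are unrestricted. Where they do not vanish, $|\rho\FF\FF^\top|/p$ is comparable to $1/\operatorname{dist}(x,\p\DD_t)$. The sound speed then tends to zero at the boundary while the speed of elastic waves does not. Thus \eqref{euler} is not a perturbation of the Euler equations near the vacuum.

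\subsection{History and Background}

For the Euler equations, $\FF=0$, the physical vacuum problem is well understood. Coutand--Lindblad--Shkoller \cite{CLS} obtained a priori estimates in three dimensions. Local well-posedness was proved by Coutand--Shkoller \cite{CS} and by Jang--Masmoudi \cite{JM}. These works use Lagrangian coordinates. They control the curl of the flow map through the transport of vorticity, in effect through the Cauchy invariants. Luo--Xin--Zeng \cite{LXZ} proved a general uniqueness theorem, and Ifrim--Tataru \cite{IT} developed an Eulerian theory at low regularity. Makino \cite{Makino} applied the Nash--Moser theorem to spherically symmetric motions. Other models with a physical vacuum include self-gravitating gases \cite{GL}, relativistic gases \cite{DIT} and, recently, the primitive equations \cite{Zo} and the Israel--Stewart equations \cite{Zhong}.

The free-boundary theory of inviscid elastodynamics has developed separately. The incompressible problem is treated in \cite{HW,HH,LWZ,GWe}. For the compressible system \eqref{euler}, Trakhinin \cite{Tr} proved local existence under a non-collinearity condition or the Rayleigh--Taylor sign condition. J. Zhang \cite{Z} proved energy estimates without loss of derivatives and the incompressible limit under the sign condition. We also mention Chen--Huang--Wang--Yuan \cite{CHWY} on vortex sheets and Wang--Zhang \cite{WZ} on the low Mach number limit in a fixed domain. In all of these works the density has a positive lower bound. The works closest to ours are \cite{Z} and \cite{JM}.

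There is a specific obstacle to combining the two theories. Elasticity creates vorticity, so the Cauchy invariants are lost. As explained in \cite[Section 1.3.1]{Z}, additional regularity of the curl of the flow map then appears to require the same additional regularity of the deformation tensor, which the energy does not provide. For a liquid, Alinhac's good unknowns circumvent this. The weighted method of \cite{JM}, however, depends on exactly this gain.

In this paper we recover the gain and solve \eqref{euler}--\eqref{pv} locally in time. As far as we know, this is the first well-posedness theorem for the multidimensional system \eqref{euler} with a vacuum boundary. When $d=2$, $\gamma=2$ and $\FF_2=0$, the system is Gilman's shallow water magnetohydrodynamics \cite{Gil}, with depth $\rho$ and magnetic field $\FF_1$. In that case we solve the shoreline problem over a flat bottom, with a magnetic field that need not vanish on the shore.

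\subsection{Reformulation in Lagrangian coordinates and main results}

Let $\Omega=\DD_0$ be a smooth bounded domain with boundary $\Gamma$. The initial density is $w^\al$, where
\begin{equation}\label{w}
w\in C^\infty(\Ob),\qquad w>0\ \text{ in }\Omega,\qquad w=0\ \text{ and }\ \nabla w\neq0\ \text{ on }\Gamma .
\end{equation}
The initial columns $F^0_j\in C^\infty(\Ob;\R^d)$ satisfy $\dive(w^\al F_j^0)=0$. We put
\[
Z_j:=F_j^0\cdot\nabla,\qquad \Box:=\p_t^2-\sum_jZ_j^2 .
\]
Each $Z_j$ is tangent to $\Gamma$. Let $\eta(t,y)$ be the flow map of $u$, and write $v=\p_t\eta$, $J=\det\nabla\eta$ and $a=(\nabla\eta)^{-1}$, where $(\nabla\eta)_{ik}=\p_k\eta_i$. Integrating the transport equations in \eqref{euler} gives
\begin{equation}\label{dict}
u\circ\eta=v,\qquad \rho\circ\eta=w^\al/J,\qquad \FF_j\circ\eta=Z_j\eta .
\end{equation}
The problem is thereby reduced to
\begin{equation}\label{lag}
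\Phi(\eta):=\Box\eta+a^\top\nabla\big(wJ^{-1/\al}\big)=0\ \text{ in }\Omega,\qquad (\eta,v)|_{t=0}=(\mathrm{Id},v_0).
\end{equation}
Conversely, if $\eta$ solves \eqref{lag} and each $\eta(t)$ is a diffeomorphism, then \eqref{dict} defines a solution of \eqref{euler}--\eqref{pv}.

Write $w_l=\p_lw$ and let $\mathcal X$ be the finite family of vector fields
\[
w\p_l,\qquad R_{lk}:=w_l\p_k-w_k\p_l,\qquad 1\leq k,l\leq d .
\]
A \emph{word} $\p^nX^m$ is a product of $n$ coordinate derivatives and $m$ fields from $\mathcal X$. The space $H^N_\beta$ consists of the functions $f\in H^N_{\rm loc}(\Omega)$ for which
\[
\|f\|_{N,\beta}^2:=\sum_{n+m\leq N}\io w^{\beta+n}|\p^nX^mf|^2\,dy<\infty .
\]
The sum runs over all words. This is a coordinate-free version of the norms in \cite{JM}. For vector fields $f,g$ we define the antisymmetric matrix
\[
\{f,g\}_{kl}:=\p_kf\cdot\p_lg-\p_lf\cdot\p_kg,\qquad \curl f:=\{f,\mathrm{Id}\}.
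\]
Thus $\{f,\eta\}$ is the Eulerian curl of $f$, pulled back to $\Omega$.

\begin{defn}
For a function $\zeta$ and a family $\Theta=(\Theta_j)$ of matrices, let
\[
E_N[\zeta,\Theta]^2:=\|\zeta\|_{N,\al}^2+\|\p_t\zeta\|_{N,\al}^2+\sum_j\|Z_j\zeta\|_{N,\al}^2+\|\nabla\zeta\|_{N,\al+1}^2+\sum_j\|\Theta_j\|_{N,\al+1}^2 .
\]
The energy functional of a solution of \eqref{lag} is
\begin{equation}\label{energy}
\EE_N(t):=E_N[\eta,\Theta]^2,\qquad \Theta_j(t):=\int_0^t\{Z_j\eta,\eta\}\,d\tau .
\end{equation}
We also set
\[
\MM_N:=1+\|v_0\|_{N,\al}^2+\|\curl v_0\|_{N,\al+1}^2,\qquad \ell:=\lfloor d/2\rfloor+1+\lceil\al+3/2\rceil,\qquad N_0:=2\ell+4 .
\]
\end{defn}

\paragraph*{1. Local well-posedness}
\begin{thm}\label{lwp}
Let $w$ and $F^0$ be as above, let $N\geq N_0$, and let $v_0\in H^N_\al$ with $\curl v_0\in H^N_{\al+1}$. There is $T>0$, depending only on $\Omega,w,\gamma,F^0$ and an upper bound for $\MM_{N_0}$, with the following properties.
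\begin{enumerate}
\item Problem \eqref{lag} has exactly one solution $\eta\in C^3([0,T]\times\Ob)$ with $J>0$. Each $\eta(t)$ is a diffeomorphism onto its image, so \eqref{pv} persists, and
\begin{equation}\label{bound}
\sup_{0\leq t\leq T}\EE_N(t)\leq C(\MM_N).
\end{equation}
\item If $v_0\in C^\infty(\Ob)$, then $\eta\in C^\infty([0,T]\times\Ob)$.
\item If $\eta^1,\eta^2$ are two such solutions with data $v_0^1,v_0^2$, then $\zeta=\eta^1-\eta^2$ satisfies
\begin{equation}\label{lip}
\sup_{0\leq t\leq T}E_0[\zeta,0]\leq C\big(\|v_0^1-v_0^2\|_{0,\al}+\|\curl(v_0^1-v_0^2)\|_{0,\al+1}\big),
\end{equation}
where $C$ depends on the data $v_0^1,v_0^2$ only through the bound for $\MM_{N_0}$.
\end{enumerate}
\end{thm}

\paragraph*{2. Vanishing elasticity limit}
\begin{thm}\label{limit}
Under the same hypotheses, let $\eta^\kappa$ be the solution with $F^0$ replaced by $\kappa F^0$, $0\leq\kappa\leq1$, so that $\eta^0$ solves the Euler equations. The time $T$ and the bound \eqref{bound} can be chosen independently of $\kappa$. As $\kappa\to0$ we have $\eta^\kappa\to\eta^0$ in $C^3([0,T]\times\Ob)$, and
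\[
\sup_{0\leq t\leq T}\big(\|v^\kappa-v^0\|_{0,\al}+\|\nabla\eta^\kappa-\nabla\eta^0\|_{0,\al+1}\big)\leq C\kappa^2 .
\]
\end{thm}

\begin{rmk}
For $F^0=0$, well-posedness is due to \cite{CS,JM}, and our assumption on $\curl v_0$ is of the type made in \cite{JM}. With elasticity, this extra regularity of the vorticity propagates only in the form \eqref{cauchy} below. We take $w$ and $F^0$ smooth and make no attempt to optimize $N_0$. We do not claim continuity, in time or with respect to the data, in the top-order norm.
\end{rmk}

\begin{rmk}
Elasticity changes the dynamics qualitatively. In the unit ball of $\R^3$ take $w=1-|y|^2$ and $F_j^0=\kappa\,e_j\times y$. Then $\eta=\lambda(t)y$ solves \eqref{lag} if and only if $\lambda''+2\kappa^2\lambda=2\lambda^{-1-3/\al}$. For $\kappa=0$ the ball expands without bound. For $\kappa\neq0$ it is at rest or pulsates periodically.
\end{rmk}

\subsection{Strategy of the proof}

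\subsubsection{Control of the energy functional}

In \cite{Z} the enthalpy solves a wave equation whose source contains $\sum_jZ_j^2h$, a term of top order. Zhang's idea is to keep this term next to $\p_t^2h$. Since the $Z_j$ are tangential, it can be integrated by parts and contributes a positive energy. Normal derivatives of the enthalpy are then traded for derivatives along $\p_t$ and $Z_j$.

We use $\Box$ in the same way, in place of $\p_t^2$. This is compatible with the vacuum because $Z_jw=O(w)$. Hence $Z_j$ is skew-adjoint up to a bounded operator for \emph{every} weight $w^\beta$. We can therefore follow Jang--Masmoudi \cite{JM} and raise the weight by one with each transversal derivative. The resulting energy for $\zeta=\p^nX^m\eta$ controls $\nabla\zeta$ up to a negative multiple of $|\omega|^2$, where $\omega=\{\zeta,\eta\}$.

\paragraph*{Key observation: Structure of the curl equation}
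To leading order $\omega$ solves a wave equation for $\Box$. Its source contains $\nabla\p_t\zeta$ and $\nabla Z_j\zeta$, which the energy does not control. However, these terms are $\p_t$- and $Z_j$-derivatives of controlled quantities, and they can be absorbed into the unknowns. With $\theta_j=\p^nX^m\Theta_j$ we obtain
\begin{equation}\label{keysys}
\p_t\omega-\sum_jZ_j\theta_j=r_0,\qquad \p_t\theta_j-Z_j\omega=r_j,
\end{equation}
where $r_0,r_j$ are no worse than $\nabla\zeta$. This system is symmetric and contains only tangential derivatives. It controls $\omega$ with no additional regularity of $v$ or $Z_j\eta$. In other words, the curl of the deformation tensor does not gain regularity, but its time integral does. Wave equations for pulled-back vorticities have been used for incompressible neo-Hookean materials without boundary by Andersson--Kapitanski \cite{AK}.

\subsubsection{Construction of solutions}

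We obtain smooth solutions from the Nash--Moser theorem, as Lindblad \cite{Lin} did for a liquid and Makino \cite{Makino} for a symmetric gas. One normal derivative counts as two tangential ones at a vacuum boundary. We therefore measure smoothness on the closed hypersurface $z^2=w(y)$, where this scaling is built in. The argument above then gives tame estimates for the linearized equation.

To solve the linearized equation we add small tangential fields to the family $(Z_j)$. This is similar in spirit to the directional viscosity of Gu--Wang \cite{GW}, but it preserves the form of the equation. Tangential regularity follows from Angenent's parameter trick \cite{Ang}. For normal regularity we return to the reduction in \cite{Z}: the normal derivative of Alinhac's good unknown \cite{Al} for the enthalpy is expressed through $\Box$. Finally, the nonlinear energy estimate removes the loss of derivatives in the Nash--Moser theorem.

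\subsection{Organisation of the paper}

Section \ref{prelim} collects the properties of the weighted spaces. Section \ref{apriori} proves the a priori estimates, and Section \ref{construct} constructs smooth solutions for a short time. Theorem \ref{lwp} is proved in Section \ref{orig} and Theorem \ref{limit} in Section \ref{vanish}.

\bigskip
\noindent\textbf{List of Notations:}
\begin{itemize}
\item $L^2_\beta=H^0_\beta$. The identity matrix is $I$, and $[P,Q]=PQ-QP$.
\item A \emph{combination} is a finite linear combination with coefficients smooth on $\Ob$.
\item $(\D_\beta T)_i:=w^{-\beta}\p_k(w^{1+\beta}T_{ik})=w\p_kT_{ik}+(1+\beta)w_kT_{ik}$. Repeated indices $i,k,l$ are summed.
\item $|\cdot|_M$ and $[\,\cdot\,]_M$ are the sup-norms defined before Lemma \ref{lift}.
\item Implicit constants may depend on $\Omega,w,\gamma$, the order of differentiation and finitely many derivatives of the $Z_j$.
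\end{itemize}

\section{Preliminary lemmas}\label{prelim}

From now on $(Z_j)$ may be any finite family of smooth vector fields tangent to $\Gamma$. The divergence constraint is not used again. All estimates are uniform when the number of fields is fixed and their coefficients range over a bounded subset of $C^\infty(\Ob)$.

\subsection{Properties of tangential vector fields}

We call a smooth field $X$ \emph{tangential} if $Xw=0$ on $\Gamma$. By \eqref{w} this means $Xw=cw$ with $c\in C^\infty(\Ob)$. For $\beta>0$ and $C^1$ functions,
\begin{equation}\label{ibp}
\io w^\beta Xf=-\io w^\beta(\dive X+\beta c)f,\qquad \io w^\beta\,\D_\beta T\cdot g=-\io w^{\beta+1}T:\nabla g .
\end{equation}
Let $\PP(M,n)$ be the set of combinations of products of at most $M$ smooth vector fields, of which at most $n$ are not tangential. If $M<0$ or $n<0$ it is $\{0\}$.

\begin{lem}\label{fields}
\begin{enumerate}
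\item Every tangential field is a combination of fields in $\mathcal X$.
\item Every $P\in\PP(M,n)$ is a combination of words $\p^{n'}X^{m'}$ with $n'\leq n$ and $n'+m'\leq M$. Hence $\|Pf\|_{0,\beta+n}\lesssim\|f\|_{M,\beta}$.
\item If $P\in\PP(M,n)$ and $Z$ is tangential, then $[P,Z]\in\PP(M,n)$. If $\Lambda=\p^nX^m$, then $[\Lambda,\p_k]=P_l\p_l$ with $P_l\in\PP(n+m-1,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $X=X^k\p_k$ and $Xw=cw$, then
\[
(|\nabla w|^2+w)X=w_lX^kR_{lk}+(cw_l+X^l)\,w\p_l .
\]
The factor on the left is positive on $\Ob$, which gives (1). The commutator of two tangential fields is tangential, and any other commutator of fields is a combination of the $\p_l$. So exchanging two adjacent factors produces a shorter product with no more non-tangential factors. Parts (2) and (3) follow by induction on the length.
\end{proof}

\subsection{Sobolev inequalities}

Hardy's inequality states that $\|f\|_{0,\beta}\lesssim\|\nabla f\|_{0,\beta+2}+\|f\|_{0,\beta+2}$ for $\beta>-1$ and $f\in C^\infty(\Ob)$. Together with Lemma \ref{fields} it gives
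\begin{equation}\label{hardy}
\begin{gathered}
\|f\|_{N-1,\beta}\lesssim\|f\|_{N,\beta+1},\qquad \|\nabla f\|_{N-1,\beta+1}\lesssim\|f\|_{N,\beta},\\
\|\D_\beta G\|_{0,\beta}\lesssim\|\nabla G\|_{0,\beta+2}+\|G\|_{0,\beta+2}.
\end{gathered}
\end{equation}

By \eqref{w}, the set $\Sigma=\{(y,z)\in\Ob\times\R:\ z^2=w(y)\}$ is a smooth compact hypersurface without boundary. We regard a function on $\Ob$ as a function on $\Sigma$ that is even in $z$. We write
\[
|f|_M:=\|f\|_{C^M(\Sigma)},\qquad [f]_M:=\|f\|_{C^M(\II\times\Sigma)},
\]
where $\II$ is a compact time interval.

\begin{lem}[\textbf{Lifting}]\label{lift}
This identification is a bijection from $C^\infty(\Ob)$ onto the even functions in $C^\infty(\Sigma)$. For $P\in\PP(M,n)$ and tangential $X$,
\begin{gather}
\sup_\Omega w^{n/2}|Pf|\lesssim|f|_M,\qquad |Xf|_M\lesssim|f|_{M+1},\qquad |\nabla f|_M+|w\nabla^2f|_M\lesssim|f|_{M+2},\label{sup}\\
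|f|_M\lesssim\|f\|_{M+\ell,\al+1}.\label{emb}
\end{gather}
\end{lem}
\begin{proof}
A tangential field with $Xw=cw$ lifts to the smooth field $X+\frac c2z\p_z$ on $\Sigma$. The fields $S_l=z\p_l+\frac12w_l\p_z$ are also tangent to $\Sigma$. Together with the lifts of $\mathcal X$ they span the tangent space at every point. For $g\in C^\infty(\Ob)$ and $j\geq0$,
\begin{equation}\label{Sl}
S_l(z^jg)=z^{j+1}\p_lg+\tfrac j2w_lz^{j-1}g .
\end{equation}
Dividing by $z$ a smooth function on $\Sigma$ that vanishes on $\{z=0\}$ costs one derivative. So \eqref{Sl} gives $\|z^{j+1}\p_lg\|_{C^M}\lesssim\|z^jg\|_{C^{M+1}}$, and hence
\[
\|z^n\p^nX^mf\|_{C^M}\lesssim|f|_{M+n+m}.
\]
If $f$ is smooth and even on $\Sigma$, then $S_lf$ is odd. Thus $\p_lf=z^{-1}S_lf$ is again smooth and even, with a loss of two derivatives. This proves the first assertion and \eqref{sup}.

By \eqref{Sl} and induction, a product of at most $M'$ of the spanning fields, applied to $f$, is a sum of terms $z^j\p^kX^mf$ with coefficients smooth on $\Sigma$. Here $0\leq j\leq k$ and $2k-j+m\leq M'$. The surface measure of $\Sigma$ is comparable to $w^{-1/2}dy$. Apply Hardy's inequality $i=k-j+\lceil\al+3/2\rceil$ times. Since $j-\frac12+2i\geq\al+1+k+i$, we get
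\[
\|\p^kX^mf\|_{0,j-1/2}\lesssim\|f\|_{k+i+m,\al+1},\qquad k+i+m\leq M'+\lceil\al+3/2\rceil .
\]
The Sobolev embedding on $\Sigma$, with $M'=M+\lfloor d/2\rfloor+1$, now gives \eqref{emb}.
\end{proof}

In particular, for $P_i\in\PP(M_i,n_i)$ we have the product rule
\begin{equation}\label{prod}
\big\|(P_1f_1)\cdots(P_rf_r)\big\|_{0,\beta+n_1+\dots+n_r}\lesssim\|f_1\|_{M_1,\beta}\,|f_2|_{M_2}\cdots|f_r|_{M_r}.
\end{equation}

\begin{lem}[\textbf{Smooth approximation}]\label{dense}
For $\beta>0$, $C^\infty(\Ob)$ is dense in $H^N_\beta$. If $v_0\in H^N_\al$ and $\curl v_0\in H^N_{\al+1}$, there are smooth $v_0^\epsilon$ with $v_0^\epsilon\to v_0$ in $H^N_\al$ and $\curl v_0^\epsilon\to\curl v_0$ in $H^N_{\al+1}$.
\end{lem}
\begin{proof}
After a partition of unity, the interior part is handled by ordinary mollification. In a boundary chart $(x',x)$ with $x=w$, the norm is equivalent to $\sum_{n+m\leq N}\|x^{(\beta+n)/2}\p_x^n\p_{x'}^mf\|_{L^2}$. Choose $0\leq\varphi\in C_c^\infty(\R^{d-1}\times(1,2))$ with integral one, and set
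\begin{equation}\label{moll}
f^\epsilon(x',x)=\int\varphi(s)f\big((x',x)+\epsilon s\big)\,ds .
\end{equation}
This function is smooth up to $x=0$. The operator commutes with $\p_x$ and $\p_{x'}$. For every $\sigma\geq0$ it is a contraction on $L^2(x^\sigma dx'dx)$ that converges strongly to the identity. This proves density.

For the second claim, apply the same operator to the chart components of the one-forms $\chi\,v_0\cdot dy$, where $\chi$ runs over the partition of unity. It commutes with the exterior derivative. The exterior derivative of $\chi\,v_0\cdot dy$ lies in $H^N_{\al+1}$ by hypothesis.
\end{proof}

\subsection{Commutator estimates}

The first estimate below is the shift of weights from \cite{JM}.

\begin{lem}\label{comm}
Let $\Lambda=\p^nX^m$ and $M=n+m$. Then
\begin{align}
\|\Lambda\D_\al T-\D_{\al+n}\Lambda T\|_{0,\al+n}&\lesssim\|T\|_{M,\al+1},\label{c1}\\
\|[\Lambda,\Box]\zeta\|_{0,\al+n}&\lesssim\|\zeta\|_{M,\al}+\sum_j\|Z_j\zeta\|_{M,\al}.\label{c2}
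\end{align}
For $Y\in\{\p_t,Z_1,Z_2,\dots\}$, the remainder
\[
\mathcal R_Y(\zeta,\eta):=\Lambda\{Y\zeta,\eta\}-Y\{\Lambda\zeta,\eta\}
\]
is a combination of products of the following two types:
\begin{enumerate}
\item[(I)] $(P_1\nabla Y\zeta)(P_2\nabla\eta)$, where $P_i\in\PP(M_i,n_i)$, $M_1\leq M-1$, $M_1+M_2\leq M$ and $n_1+n_2\leq n$;
\item[(II)] $P\zeta$ or $P\nabla\zeta$, where $P\in\PP(M,n)$, multiplied by $\nabla\eta$ or $Y\nabla\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Direct differentiation gives
\[
\p_l(\D_\beta T)_i=(\D_{\beta+1}\p_lT)_i+R_{lk}T_{ik}+(1+\beta)(\p_lw_k)T_{ik}.
\]
For tangential $X$, the commutator $[X,\D_\al]$ is a combination of the operators $w\p_l$ and the identity. Therefore the entries of $\Lambda\D_\al-\D_{\al+n}\Lambda$ belong to
\[
\PP(M,n-1)+w\,\PP(M,n+1)+\PP(M-1,n).
\]
By Lemma \ref{fields}, the first two classes map $H^M_{\al+1}$ into $L^2_{\al+n}$. The third maps $H^{M-1}_\al$ into $L^2_{\al+n}$, and we use \eqref{hardy}. This proves \eqref{c1}. Estimate \eqref{c2} follows from $[\Lambda,Z^2]=2[\Lambda,Z]Z+[Z,[\Lambda,Z]]$.

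Finally, write $\{f,g\}=B(\nabla f,\nabla g)$, where $B$ is bilinear with constant coefficients. By the Leibniz rule,
\[
\mathcal R_Y=B(\Lambda\nabla Y\zeta-Y\nabla\Lambda\zeta,\nabla\eta)-B(\nabla\Lambda\zeta,Y\nabla\eta)+\text{terms of type (I)}.
\]
Moreover $\Lambda\nabla Y\zeta-Y\nabla\Lambda\zeta=[\Lambda,\nabla]Y\zeta+\nabla[\Lambda,Y]\zeta+[\nabla,Y]\Lambda\zeta$. By Lemma \ref{fields}, the first of these three terms contributes type (I). The other two, and $B(\nabla\Lambda\zeta,Y\nabla\eta)$, contribute type (II).
\end{proof}

\subsection{The Nash--Moser theorem}

We use the terminology of Hamilton \cite{Ham}. The following statement combines his Theorems I.5.3.1, II.3.1.1 and III.1.1.1.

\begin{thm}\label{NM}
Let $\mathsf X,\mathsf Y$ be tame Fr\'echet spaces, let $\mathcal U\subset\mathsf X$ be open, and let $\mathcal F:\mathcal U\to\mathsf Y$ be a smooth tame map. Suppose that $\mathcal F'(\xi)$ is bijective for every $\xi\in\mathcal U$. Suppose also that $(\xi,f)\mapsto\mathcal F'(\xi)^{-1}f$ is continuous and satisfies tame estimates. Then $\mathcal F$ is locally invertible. In particular $\mathcal F(\mathcal U)$ is open.
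\end{thm}

We also use three facts from \cite[Part II, Sections 1 and 2]{Ham}. The smooth functions on a compact manifold with boundary form a tame space under the $C^M$ norms. A tame direct summand of a tame space is tame. Composition with a fixed smooth function is a smooth tame map.

\section{A priori estimates of the nonlinear system}\label{apriori}

\subsection{Special structure of the pressure and of the curl}

Let $\W(P)=\frac{\al}{1+\al}(\det P)^{-1/\al}$. Then $\W'(\nabla\eta)=-\frac1{1+\al}J^{-1/\al}a^\top$, and Piola's identity $\p_k(Ja_{ki})=0$ gives
\begin{equation}\label{divform}
\Phi(\eta)=\Box\eta-\D_\al\W'(\nabla\eta).
\end{equation}
At the identity matrix,
\[
\W''(I)[G,G]=\frac1{1+\al}\Big(|G|^2+\frac1\al(\tr G)^2-\frac12|G-G^\top|^2\Big).
\]
By continuity we can fix $\delta_0>0$ such that all $P,Q$ in the ball $\mathcal B=\{|P-I|\leq\delta_0\}$ satisfy $\det P\geq\frac12$ and
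\begin{equation}\label{coer}
\W''(P)[G,G]+|G^\top Q-Q^\top G|^2\geq\frac{|G|^2}{2(1+\al)} .
\end{equation}
For $G=\nabla\zeta$ and $Q=\nabla\eta$, the second term is $|\{\zeta,\eta\}|^2$. The path distance in $\Ob$ is comparable to the Euclidean distance. So, after decreasing $\delta_0$, every $C^1$ map with $\nabla\eta\in\mathcal B$ is injective on $\Ob$.

Let $\LL_j\omega=Z_j\omega+(\nabla F_j^0)^\top\omega+\omega\nabla F_j^0$ be the Lie derivative of two-forms along $Z_j$. It satisfies $\LL_j\{f,g\}=\{Z_jf,g\}+\{f,Z_jg\}$.

\begin{lem}[\textbf{Curl identity}]\label{curlid}
For every $C^3$ map $\eta$ with $J>0$,
\begin{equation}\label{K}
\{\Phi(\eta),\eta\}=\p_t\{\p_t\eta,\eta\}-\sum_j\LL_j\{Z_j\eta,\eta\}.
\end{equation}
Consequently, a solution of \eqref{lag} satisfies
\begin{equation}\label{cauchy}
\{v,\eta\}=\curl v_0+\sum_j\LL_j\Theta_j,\qquad \p_t\Theta_j=\{Z_j\eta,\eta\}.
\end{equation}
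\end{lem}
\begin{proof}
If $f=a^\top\nabla h$, then $f\cdot\p_l\eta=\p_lh$. Hence $\{f,\eta\}_{kl}=\p_k\p_lh-\p_l\p_kh=0$, and so $\{\Phi(\eta),\eta\}=\{\Box\eta,\eta\}$. Since $\{g,g\}=0$ for every $g$, the Leibniz rules for $\p_t$ and $\LL_j$ give \eqref{K}. Integrating in time gives \eqref{cauchy}.
\end{proof}

\subsection{Weighted energy estimate of the coupled system}

All energy estimates for \eqref{lag} and its linearization are instances of the next lemma. Put
\[
e_\beta[\zeta,\theta]^2:=\|\zeta\|_{0,\beta}^2+\|\p_t\zeta\|_{0,\beta}^2+\sum_j\|Z_j\zeta\|_{0,\beta}^2+\|\nabla\zeta\|_{0,\beta+1}^2+\sum_j\|\theta_j\|_{0,\beta+1}^2 .
\]

\begin{lem}\label{basic}
Let $\beta>0$. Let $\Ab(t,y)$ be $C^1$ with values in the convex hull of $\W''(\mathcal B)$, and assume $|\p_t\Ab|\leq K$. Let $\bar\eta\in C^2$ satisfy $\nabla\bar\eta\in\mathcal B$. Suppose that $\zeta\in C^2$ and $\theta_j\in C^1$ solve
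\begin{equation}\label{model}
\Box\zeta-\D_\beta(\Ab\nabla\zeta)=f,\qquad \p_t\omega-\sum_jZ_j\theta_j=r_0,\qquad \p_t\theta_j-Z_j\omega=r_j,
\end{equation}
where $\omega=\{\zeta,\bar\eta\}$. Then $e=e_\beta[\zeta,\theta]$ satisfies
\[
e(t)^2\leq Ce(t_0)^2+C(K)\int_{t_0}^t\Big(e^2+\|f\|_{0,\beta}^2+\sum_{j\geq0}\|r_j\|_{0,\beta+1}^2\Big)\,d\tau ,
\]
with $C$ independent of $K$.
\end{lem}
\begin{proof}
By \eqref{coer}, the quantity
\[
\mathcal H=\io w^\beta\Big(|\zeta|^2+|\p_t\zeta|^2+\sum_j|Z_j\zeta|^2\Big)+\io w^{\beta+1}\Big(\Ab[\nabla\zeta,\nabla\zeta]+|\omega|^2+\sum_j|\theta_j|^2\Big)
\]
is comparable to $e^2$, with constants independent of $K$. Differentiate it and use \eqref{model} and the second identity in \eqref{ibp}:
\begin{align*}
\frac12\mathcal H'={}&\io w^\beta\Big((\zeta+f)\cdot\p_t\zeta+\sum_jZ_j(Z_j\zeta\cdot\p_t\zeta)\Big)\\
&+\io w^{\beta+1}\Big(\frac12\p_t\Ab[\nabla\zeta,\nabla\zeta]+\omega:r_0+\sum_j\theta_j:r_j+\sum_jZ_j(\omega:\theta_j)\Big).
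\end{align*}
By the first identity in \eqref{ibp}, the terms beginning with $Z_j$ are $O(e^2)$. The Cauchy--Schwarz inequality handles the others.
\end{proof}

We shall apply this to each word, using
\begin{equation}\label{equiv}
E_N[\zeta,\Theta]^2\approx\sum_{n+m\leq N}e_{\al+n}[\p^nX^m\zeta,\p^nX^m\Theta]^2 .
\end{equation}
To see \eqref{equiv}, let $\Lambda=\p^nX^m$. Then $\|[\Lambda,Z_j]\zeta\|_{0,\al+n}\lesssim\|\zeta\|_{N,\al}$, and this norm is part of both sides. Also $\|[\Lambda,\nabla]\zeta\|_{0,\al+n+1}\lesssim\|\nabla\zeta\|_{n+m-1,\al+1}$, so we may induct on $N$.

\subsection{Estimates of higher order derivatives}

\begin{prop}\label{nonlin}
Let $\eta$ be a smooth solution of \eqref{lag} on $[0,t]$ with $\nabla\eta\in\mathcal B$. Let $N\geq N_0$ and
\[
K_N:=\sup_{[0,t]}\Big(|\nabla\eta|_{\lfloor N/2\rfloor+1}+|\nabla v|_{\lfloor N/2\rfloor+1}+\sum_j|\nabla Z_j\eta|_{\lfloor N/2\rfloor+1}\Big).
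\]
Then, with $C_N$ independent of the solution,
\begin{gather}
\EE_N(t)\leq C_N\MM_N+C(K_N)\int_0^t(\EE_N+\MM_N)\,d\tau,\label{gron}\\
K_N^2\lesssim\sup_{[0,t]}\EE_{N'},\qquad N':=\lfloor N/2\rfloor+\ell+2 .\label{KN}
\end{gather}
Here $N'=N_0$ if $N=N_0$, and $N'<N$ if $N>N_0$.
\end{prop}
\begin{proof}
Estimate \eqref{KN} follows from \eqref{emb} and \eqref{hardy}. Note that $\EE_N(0)\lesssim\MM_N$, and that $\EE_N\gtrsim1$ because $\nabla\eta\in\mathcal B$. We estimate each term of \eqref{equiv}.

For the empty word, \eqref{lag} shows that the time derivatives of $v$, $Z_j\eta$, $\nabla\eta$ and $\Theta_j$ are bounded pointwise by $C(K_N)$. Hence $\frac d{dt}e_\al[\eta,\Theta]^2\leq C(K_N)\EE_N$.

Now let $\Lambda=\p^nX^m$ with $1\leq M:=n+m\leq N$. Set
\[
\zeta=\Lambda\eta,\qquad\theta_j=\Lambda\Theta_j,\qquad\omega=\{\zeta,\eta\},\qquad\Ab=\W''(\nabla\eta),\qquad\beta=\al+n .
\]

\emph{The momentum equation.} Applying $\Lambda$ to \eqref{divform} gives the first equation of \eqref{model}, with
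\[
f=[\Box,\Lambda]\eta+(\Lambda\D_\al-\D_\beta\Lambda)\W'(\nabla\eta)+\D_\beta G,\qquad G:=\Lambda\W'(\nabla\eta)-\Ab\nabla\Lambda\eta .
\]
By the chain rule and Lemma \ref{fields}, $G$ is a sum of terms $c(y,\nabla\eta)\prod_iP_i\nabla\eta$. Here $c$ is smooth, $P_i\in\PP(M_i,n_i)$, and
\[
\textstyle\sum_iM_i\leq M,\qquad\sum_in_i\leq n,\qquad\max_iM_i\leq M-1 .
\]
Therefore $\nabla G$ is a sum of terms of the same form with $\sum M_i\leq M+1$, $\sum n_i\leq n+1$ and $\max M_i\leq M$. In each product, all factors except one of highest order have $M_i\leq\lfloor N/2\rfloor+1$. The product rule \eqref{prod} then gives
\[
\|G\|_{0,\beta+1}+\|\nabla G\|_{0,\beta+2}+\|\W'(\nabla\eta)\|_{N,\al+1}\leq C(K_N)\EE_N^{1/2},
\]
the last term being expanded in the same way. With \eqref{c1}, \eqref{c2} and \eqref{hardy} we obtain $\|f\|_{0,\beta}\leq C(K_N)\EE_N^{1/2}$.

\emph{The curl equations.} Applying $\Lambda$ to \eqref{cauchy} gives the other two equations of \eqref{model}, with
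\[
r_0=\Lambda\curl v_0+\sum_j(\Lambda\LL_j-Z_j\Lambda)\Theta_j-\mathcal R_{\p_t}(\eta,\eta),\qquad r_j=\mathcal R_{Z_j}(\eta,\eta).
\]
The entries of $\Lambda\LL_j-Z_j\Lambda$ lie in $\PP(M,n)$. So the sum is bounded in $L^2_{\beta+1}$ by $C\sum_j\|\Theta_j\|_{N,\al+1}$.

In a remainder of type (I), one factor has order at most $N/2$ and is estimated by $K_N$. The other is estimated by $\|\nabla\eta\|_{N,\al+1}$ or by
\[
\|\nabla Y\eta\|_{N-1,\al+1}\lesssim\|Y\eta\|_{N,\al}\leq\EE_N^{1/2}.
\]
In a remainder of type (II), the factor $\nabla\eta$ or $Y\nabla\eta$ is bounded by $CK_N$. Thus
\[
\sum_{j\geq0}\|r_j\|_{0,\beta+1}\leq C(K_N)\EE_N^{1/2}+C\MM_N^{1/2}.
\]

Since $|\p_t\Ab|\lesssim K_N$, Lemma \ref{basic} applies. Summing over $\Lambda$ and using \eqref{equiv} gives \eqref{gron}.
\end{proof}

\section{Construction of smooth solutions}\label{construct}

Fix $\II=[t_0,t_1]$ and $\eta\in C^\infty(\II\times\Ob)$ with $\nabla\eta\in\mathcal B$. We do not assume that $\eta$ is a solution. With $\Ab=\W''(\nabla\eta)$, the linearized problem is
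\begin{equation}\label{lin}
\Phi'(\eta)\zeta=\Box\zeta-\D_\al(\Ab\nabla\zeta)=f,\qquad \zeta=\p_t\zeta=0\ \text{ at }t=t_0 .
\end{equation}

\subsection{Tame estimates of the linearized system}

\begin{prop}\label{tame}
If $[\eta]_5\leq K$, then every smooth solution of \eqref{lin} satisfies
\[
[\zeta]_N\leq C(N,K,\II)\Big([f]_{N+\ell+2}+\big(1+[\eta]_{N+\ell+5}\big)[f]_2\Big),\qquad N\geq0 .
\]
\end{prop}
\begin{proof}
In this proof constants may depend on $K$ and $\II$. Set $A_i=1+[\eta]_{i+5}$ and $\mathcal T_i=[f]_{i+2}+A_i[f]_2$. The interpolation inequalities on $\II\times\Sigma$ give $A_i\mathcal T_k\lesssim\mathcal T_{i+k}$. The estimate for compositions and \eqref{sup} give, for $Y\in\{\p_t,Z_j\}$,
\begin{equation}\label{coef}
[\Ab]_{i+1}+[\nabla\eta]_{i+1}+[\nabla Y\eta]_{i+1}+[\nabla\Phi(\eta)]_i\lesssim A_i .
\end{equation}

The identity \eqref{K} holds for all maps. We may therefore differentiate it in the direction $\zeta$ and integrate in time. This gives
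\begin{equation}\label{lincurl}
\{\p_t\zeta,\eta\}+\{\p_t\eta,\zeta\}=\Theta_0+\sum_{j\geq1}\LL_j\Theta_j,
\end{equation}
where, in this proof,
\[
\Theta_0:=\int_{t_0}^t\big(\{f,\eta\}+\{\Phi(\eta),\zeta\}\big)d\tau,\qquad \Theta_j:=\int_{t_0}^t\big(\{Z_j\zeta,\eta\}+\{Z_j\eta,\zeta\}\big)d\tau .
\]
Put
\[
U_N(t)=\sup_{[t_0,t]}E_N[\zeta,(\Theta_j)_{j\geq1}],\qquad Q_N(t)=\mathcal T_N+\sum_{k\leq N}A_{N-k}U_k(t).
\]
By \eqref{prod} and \eqref{coef},
\[
\|f\|_{N,\al}+\|\Theta_0\|_{N,\al+1}+\|\{Y\eta,\zeta\}\|_{N,\al+1}+\|\Ab\nabla\zeta\|_{N,\al+1}\lesssim Q_N .
\]

Let $\Lambda=\p^nX^m$ with $M=n+m\leq N$, and let $\beta=\al+n$. The pair $(\Lambda\zeta,\Lambda\Theta)$ solves \eqref{model} with $\bar\eta=\eta$. The three sources are
\begin{gather*}
\Lambda f+[\Box,\Lambda]\zeta+(\Lambda\D_\al-\D_\beta\Lambda)(\Ab\nabla\zeta)+\D_\beta G,\qquad G:=\Lambda(\Ab\nabla\zeta)-\Ab\nabla\Lambda\zeta,\\
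r_0=\Lambda\Theta_0+\sum_j(\Lambda\LL_j-Z_j\Lambda)\Theta_j-\Lambda\{\p_t\eta,\zeta\}-\mathcal R_{\p_t}(\zeta,\eta),\\
r_j=\Lambda\{Z_j\eta,\zeta\}+\mathcal R_{Z_j}(\zeta,\eta).
\end{gather*}
Both $G$ and $\nabla G$ are combinations of products $(P_1\nabla\zeta)(P_2\Ab)$ with $M_1\leq M$, $M_1+M_2\leq M+1$ and $n_1+n_2\leq n+1$. By \eqref{prod} and \eqref{coef}, such a product is bounded in $L^2_{\beta+2}$ by
\[
CA_{(M_2-1)_+}U_{M_1}\lesssim Q_N .
\]
A remainder of type (I) is bounded in $L^2_{\beta+1}$ by $CA_{(M_2-1)_+}U_{M_1+1}\lesssim Q_N$. A remainder of type (II) is bounded by $CU_N$. Together with Lemma \ref{comm} and \eqref{hardy}, this shows that all three sources are $O(Q_N)$ in the norms of Lemma \ref{basic}. Hence
\[
U_N(t)^2\lesssim\int_{t_0}^tQ_N^2\,d\tau .
\]
The coefficient of $U_N$ in $Q_N$ is $A_0\leq1+K$. Gronwall's inequality and induction on $N$ give $U_N(t_1)\lesssim\mathcal T_N$.

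It remains to show that
\[
\sup_\II|\p_t^k\zeta|_M\lesssim\mathcal T_{k+M+\ell}.
\]
For $k=0,1$ this follows from \eqref{emb}. By \eqref{lin}, $\p_t^2\zeta-f$ is a linear expression in $Z_j^2\zeta$, $w\nabla^2\zeta$ and $\nabla\zeta$. Its coefficients have $[\,\cdot\,]_i$-norms $O(A_i)$. So \eqref{sup} gives
\[
|\p_t^{k+2}\zeta|_M\lesssim[f]_{k+M}+\sum_{k'\leq k,\ M'\leq M}A_{k+M-k'-M'}|\p_t^{k'}\zeta|_{M'+2},
\]
and the claim follows by induction on $k$.
\end{proof}

\subsection{Solving the linearized system}

\begin{prop}\label{solve}
For each $f\in C^\infty(\II\times\Ob)$, problem \eqref{lin} has a unique solution $\zeta\in C^\infty(\II\times\Ob)$.
\end{prop}

Uniqueness follows from Proposition \ref{tame}. We prove existence in four steps. A function is called \emph{flat} if it vanishes at $t=t_0$ together with all its time derivatives.

\subsubsection{The approximation system and Alinhac's good unknown}

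Enlarge the family $(Z_j)$ by the fields $\sigma X$, $X\in\mathcal X$, where $0<\sigma\leq1$. The new problem is again of the form \eqref{lin}, and Proposition \ref{tame} holds uniformly in $\sigma$. Suppose that it has a smooth solution for each $\sigma$. Then the Arzel\`a--Ascoli theorem gives a smooth solution of the original problem as $\sigma\to0$. We may therefore assume that \emph{every tangential field is a combination of the $Z_j$}.

The equation determines the Taylor coefficients of $\zeta$ at $t_0$ recursively, as smooth functions on $\Ob$. By Borel's lemma we can subtract a smooth function with these coefficients. We may therefore also assume that \emph{$f$ is flat}.

Let $h=wJ^{-1/\al}$ and $V=a\zeta$. The variation of $J$ in the direction $\zeta$ is $\dive(JV)$. So the good unknown $q=\delta h-V\cdot\nabla h$ of the enthalpy is
\begin{equation}\label{q}
q=-\frac1\al J^{-1/\al}\,\mathsf dV,\qquad \mathsf dV:=w\dive V+\al V\cdot\nabla w=w^{1-\al}\dive(w^\al V).
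\end{equation}
The variation of $a^\top\nabla h$ is $a^\top\nabla q+a^\top[\nabla(a^\top\nabla h)]^\top\zeta$. Multiply \eqref{lin} by $\nabla\eta^\top$ and put $g=\nabla\eta^\top\nabla\eta$. The equation becomes
\begin{equation}\label{Veq}
g\,\Box V+\nabla q+B(V,\p_tV,Z_jV)=\tilde f,
\end{equation}
where $B$ is linear with smooth coefficients and $\tilde f=\nabla\eta^\top f$ is smooth and flat.

\subsubsection{Weak solutions and time derivatives}

Let $\VV\subset L^2_\al$ be the completion of $C^\infty(\Ob;\R^d)$ in the Hilbert norm
\[
\|V\|_\VV^2=\|V\|_{0,\al}^2+\sum_{X\in\mathcal X}\|XV\|_{0,\al}^2+\|\mathsf dV\|_{0,\al-1}^2 .
\]
Testing \eqref{Veq} with $w^\al V'$ leads to the weak formulation
\begin{equation}\label{weak}
m(t;\p_t^2V,V')+b(t;V,V')+l(t;V,\p_tV;V')=\langle\mathsf f,V'\rangle\qquad\text{for all }V'\in\VV .
\end{equation}
Here $\langle\mathsf f,V'\rangle=\io w^\al\tilde f\cdot V'$ and $m(t;V,V')=\io w^\al gV\cdot V'$. The form
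\[
b(t;V,V')=\io w^\al\Big(V\cdot V'+\sum_jgZ_jV\cdot Z_jV'\Big)+\frac1\al\io w^{\al-1}J^{-1/\al}\,\mathsf dV\,\mathsf dV'
\]
is symmetric, and it is coercive on $\VV$ by our assumption on the $Z_j$. The remaining form satisfies $|l|\lesssim(\|V\|_\VV+\|\p_tV\|_{0,\al})\|V'\|_{0,\al}$. All three forms are smooth in $t$.

For every flat $\mathsf f\in C^\infty(\II;\VV^*)$, equation \eqref{weak} has a unique flat solution $V\in C^\infty(\II;\VV)$, and $V$ depends continuously on $\mathsf f$. This is the classical Galerkin argument \cite[Chapter 3, Section 8]{LM}, which we recall. The Galerkin approximations with zero data are flat. Differentiate their equation $k$ times and test with $\p_t^{k+1}V$. Integrate by parts in time in the terms that contain $\mathsf f$ or a time derivative of $b$. Gronwall's inequality and induction on $k$ then bound $\|\p_t^{k+1}V\|_{0,\al}+\|\p_t^kV\|_\VV$, uniformly in the dimension of the Galerkin space.

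If the forms and the source depend smoothly on a parameter $s$, then so does $V\in C^\infty(\II;\VV)$. Indeed, a difference quotient in $s$ solves \eqref{weak} with a flat source that converges in $C^\infty(\II;\VV^*)$, and this can be iterated.

\subsubsection{Tangential derivatives}

For $k\geq0$, let $\CC^k$ be the space of functions $u$ such that $\p^nX^mu\in C^\infty(\II;L^2_\al)$ is flat for all $n\leq k$ and all $m$. This space is stable under $\p_t$, tangential fields and smooth multipliers. If $u$ and $\nabla u$ lie in $\CC^k$, then $u\in\CC^{k+1}$. In particular $w\,\CC^k\subset\CC^{k+1}$.

We claim that $V\in\CC^0$. Take any $X_1,\dots,X_m\in\mathcal X$, and compose their flows to form $\varphi_s=e^{s_1X_1}\circ\dots\circ e^{s_mX_m}$. This is a diffeomorphism of $\Ob$, and $w\circ\varphi_s=\lambda_sw$ with $\lambda_s$ smooth and positive. Define
\[
\mathsf S_sV=\lambda_s^\al\det(\nabla\varphi_s)\,(\nabla\varphi_s)^{-1}\,V\circ\varphi_s .
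\]
Piola's identity gives
\[
\mathsf d(\mathsf S_sV)=\lambda_s^{\al-1}\det(\nabla\varphi_s)\,(\mathsf dV)\circ\varphi_s .
\]
Moreover $\varphi_s$ pulls tangential fields back to tangential fields. Hence $\mathsf S_s$ is an isomorphism of $\VV$ and of $L^2_\al$.

The function $\mathsf S_sV$ solves \eqref{weak} with $m$ replaced by $m(t;\mathsf S_s^{-1}\cdot,\mathsf S_s^{-1}\cdot)$, and similarly for $b$, $l$ and $\mathsf f$. Change variables by $\varphi_s$ in these integrals. They become integrals of the same quantities that occur in the norms of $\VV$ and $L^2_\al$, with the same weights and with coefficients smooth in $(t,s,y)$. So the new forms and the new source are smooth in $(t,s)$.

By the previous step, $\mathsf S_sV$ is smooth in $s$. Hence $V\circ\varphi_s$ is smooth in $s$ with values in $C^\infty(\II;L^2_\al)$. Applying $\p_{s_1}\cdots\p_{s_m}$ at $s=0$ shows that $X_m\cdots X_1V$ belongs to this space and is flat. This proves the claim.

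\subsubsection{Reduction of normal derivatives}

We show that $V\in\CC^k$ implies $V\in\CC^{k+1}$. By \eqref{emb} and Lemma \ref{dense} it follows that $V$, and hence $\zeta=\nabla\eta\,V$, is smooth. This will complete the proof of Proposition \ref{solve}.

\paragraph*{The enthalpy.}
The operator $\mathsf d$ involves only tangential derivatives, so $q\in\CC^k$. Equation \eqref{Veq} expresses $\nabla q$ through derivatives of $V$ along $\p_t$ and $Z_j$. Therefore $\nabla q\in\CC^k$, and $q,\mathsf dV\in\CC^{k+1}$.

\paragraph*{The normal component.}
Let $\psi=V\cdot\nabla w$. In a boundary chart $(x',x)$ with $x=w$, the definition \eqref{q} reads
\[
x\p_x\psi+\al\psi=H,\qquad H=\mathsf dV+x\cdot(\text{a combination of }V\text{ and }\p_{x'}V).
\]
Thus $H\in\CC^{k+1}$ in the chart. For a smooth vector field, this ordinary differential equation gives
\begin{equation}\label{ode}
\psi(x',x)=\int_0^1\tau^{\al-1}H(x',\tau x)\,d\tau .
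\end{equation}
The dilation $u\mapsto u(x',\tau x)$ has norm at most $\tau^{-(\beta+1)/2}$ on $L^2_\beta$. So the integral in \eqref{ode} defines a bounded operator on $L^2_{\al-1}$. The map $V\mapsto H$ is continuous from $\VV$ to $L^2_{\al-1}$. By density, \eqref{ode} holds for every $V\in\VV$.

Differentiating gives, for $1\leq n\leq k+1$,
\[
\p_x^n\psi=\int_0^1\tau^{\al-1+n}(\p_x^nH)(x',\tau x)\,d\tau .
\]
This integral operator is bounded on $L^2_\al$, because $\al-1+n-\frac{\al+1}2>-1$. It commutes with $\p_t$, $\p_{x'}$ and $x\p_x$. Hence $\psi\in\CC^{k+1}$ near $\Gamma$. In the interior there is nothing to prove, since $\mathcal X$ spans all directions there.

\paragraph*{The tangential components.}
Choose a smooth field $\mathsf n(t,y)$ that equals $g^{-1}\nabla w/(g^{-1}\nabla w\cdot\nabla w)$ near $\Gamma$. Put
\[
\Pi=I-\mathsf n\otimes\nabla w,\qquad V^\tau=\Pi V=V-\psi\mathsf n .
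\]
Near $\Gamma$ we have $\Pi g^{-1}\nabla w=0$. So $\Pi g^{-1}\nabla q$ consists of tangential derivatives of $q$, and it lies in $\CC^{k+1}$. Apply $\Pi g^{-1}$ to \eqref{Veq}, commute $\Pi$ with $\Box$, and substitute $V=V^\tau+\psi\mathsf n$ in the lower order terms. We obtain
\begin{equation}\label{Vtau}
\Box V^\tau+B'(V^\tau,\p_tV^\tau,Z_jV^\tau)=H',\qquad H'\in\CC^{k+1},
\end{equation}
where $B'$ is linear with smooth coefficients.

For the unknown $(V^\tau,\p_tV^\tau,Z_jV^\tau)$, equation \eqref{Vtau} is a first order symmetric hyperbolic system whose only spatial derivatives are the $Z_j$. By \eqref{ibp} it satisfies an $L^2_\al$ energy estimate with no boundary term. In particular it has at most one solution in $\CC^0$.

If the source is smooth and flat, extend it and the coefficients to $\R^d$ and solve the Cauchy problem there. Restricting to $\Omega$ gives a smooth flat solution. Now commute the system with $\p_t^i\p^nX^m$, $n\leq k+1$, and use $[\p^nX^m,Z_j]\in\PP(n+m,n)$. The energy estimate shows that the solution depends continuously on the source in the topology of $\CC^{k+1}$.

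Smooth flat functions are dense in $\CC^{k+1}$. Indeed, in a boundary chart its seminorms are the norms of $x^{\al/2+m}\p_x^{n+m}\p_{x'}^{m'}\p_t^iu$ in $C(\II;L^2)$, with $n\leq k+1$, and the mollifier \eqref{moll} converges in each of them. So \eqref{Vtau} has a solution in $\CC^{k+1}$. By uniqueness this solution is $V^\tau$. Therefore $V=V^\tau+\psi\mathsf n\in\CC^{k+1}$. \hfill$\square$

\subsection{Nash--Moser argument for the nonlinear system}

\begin{prop}\label{smooth}
Let $\eta_0,\eta_1\in C^\infty(\Ob;\R^d)$ with $|\nabla\eta_0-I|<\delta_0$ on $\Ob$. For some $\epsilon>0$, the equation $\Phi(\eta)=0$ has a solution $\eta\in C^\infty([t_0,t_0+\epsilon]\times\Ob)$ with $(\eta,\p_t\eta)|_{t=t_0}=(\eta_0,\eta_1)$.
\end{prop}
\begin{proof}
The equation determines all time derivatives at $t_0$ as smooth functions on $\Ob$. By Borel's lemma there is a smooth $\eta^a$ with the given data such that $r=\Phi(\eta^a)$ is flat. Choose $\II=[t_0,t_1]$ so short that $|\nabla\eta^a-I|<\delta_0$ on $\II\times\Ob$.

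Let $\mathsf Y=C^\infty(\II\times\Ob;\R^d)$, graded by the norms $[\,\cdot\,]_N$. By Lemma \ref{lift} it is the even part of $C^\infty(\II\times\Sigma;\R^d)$. It is thus a tame direct summand, and hence tame. The subspace $\mathsf X=\{\xi\in\mathsf Y:\ \xi=\p_t\xi=0\text{ at }t_0\}$ is tame as well, since $\xi\mapsto\xi-\xi(t_0)-(t-t_0)\p_t\xi(t_0)$ is a tame projection onto it. Define
\[
\mathcal U=\big\{\xi\in\mathsf X:\ \max|\nabla(\eta^a+\xi)-I|<\delta_0,\ [\xi]_5<1\big\},\qquad \mathcal F(\xi)=\Phi(\eta^a+\xi).
\]
By \eqref{sup}, the operators $\p_t$, $Z_j$, $\nabla$ and $\D_\al$ are tame. So \eqref{divform} shows that $\mathcal F$ is smooth and tame.

By Propositions \ref{solve} and \ref{tame}, $\mathcal F'(\xi)$ is bijective and its inverse satisfies tame estimates. The inverse is continuous. Indeed, let $(\xi^k,f^k)\to(\xi,f)$, and let $\zeta^k,\zeta$ be the corresponding solutions. Then
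\[
\mathcal F'(\xi^k)(\zeta^k-\zeta)=f^k-f+\big(\mathcal F'(\xi)-\mathcal F'(\xi^k)\big)\zeta\to0,
\]
and Proposition \ref{tame} gives $\zeta^k\to\zeta$. By Theorem \ref{NM}, $\mathcal F(\mathcal U)$ contains a neighbourhood of $\mathcal F(0)=r$.

Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal one on $[2,\infty)$. Since $r$ is flat, $\chi((t-t_0)/\epsilon)\,r\to r$ in $\mathsf Y$ as $\epsilon\to0$. For small $\epsilon$ this function is therefore $\mathcal F(\xi)$ for some $\xi\in\mathcal U$. Then $\eta=\eta^a+\xi$ solves $\Phi(\eta)=0$ on $[t_0,t_0+\epsilon]$.
\end{proof}

\section{Local well-posedness of the original system}\label{orig}

We now prove Theorem \ref{lwp}.

\paragraph*{Difference estimate}
Let $\eta^1,\eta^2$ be $C^3$ solutions of \eqref{lag} with $\nabla\eta^1,\nabla\eta^2\in\mathcal B$. Put
\[
\zeta=\eta^1-\eta^2,\qquad \bar\eta=\tfrac12(\eta^1+\eta^2),\qquad \omega=\{\zeta,\bar\eta\},\qquad \theta_j=\Theta_j^1-\Theta_j^2 .
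\]
By \eqref{divform},
\[
\Box\zeta-\D_\al(\Ab\nabla\zeta)=0,\qquad \Ab=\int_0^1\W''(\nabla\eta^2+s\nabla\zeta)\,ds .
\]
For $Y\in\{\p_t,Z_j\}$, bilinearity gives
\begin{equation}\label{bil}
\{Y\eta^1,\eta^1\}-\{Y\eta^2,\eta^2\}=\{Y\zeta,\bar\eta\}+\{Y\bar\eta,\zeta\}=Y\omega+O(|\nabla\zeta|).
\end{equation}
Subtracting the two copies of \eqref{cauchy}, we find that \eqref{model} holds with $\beta=\al$, $f=0$ and
\[
r_0=\curl(v_0^1-v_0^2)+O(|\nabla\zeta|+|\theta|),\qquad r_j=O(|\nabla\zeta|).
\]
Lemma \ref{basic} and Gronwall's inequality give \eqref{lip}. The constant depends on the length of the time interval and on the $C^2$ norms of the two solutions.

\paragraph*{Smooth data}
Let $v_0\in C^\infty(\Ob)$. Proposition \ref{smooth} and the difference estimate give a maximal interval $[0,T^*)$ on which there is a smooth solution with $|\nabla\eta-I|<\delta_0$. Take $N=N_0$ in Proposition \ref{nonlin}, and write $\overline\EE(t)=\sup_{[0,t]}\EE_{N_0}$. For $t<T^*$ we get
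\[
\overline\EE(t)\leq C_{N_0}\MM_{N_0}+t\,C\big(\overline\EE(t)\big)\big(\overline\EE(t)+\MM_{N_0}\big),\qquad |\nabla\eta(t)-I|\leq Ct\,\overline\EE(t)^{1/2}.
\]
By a continuity argument there is $T>0$, depending on $v_0$ only through a bound for $\MM_{N_0}$, such that
\begin{equation}\label{boot}
\EE_{N_0}(t)\leq2C_{N_0}\MM_{N_0},\qquad |\nabla\eta(t)-I|\leq\delta_0/2
\end{equation}
for all $t\leq T$ with $t<T^*$.

For $N>N_0$, the quantity $K_N$ is controlled by $\sup\EE_{N-1}$. So \eqref{gron} is linear in $\EE_N$. Gronwall's inequality and induction on $N$ give $\EE_N\leq C(\MM_N)$ on the same time interval.

Suppose that $T^*\leq T$. By \eqref{emb}, all spatial derivatives of $\eta$ and $v$ are bounded on $[0,T^*)$. By the equation, so are all their space-time derivatives. Thus $\eta$ extends smoothly to $t=T^*$, where $|\nabla\eta-I|\leq\delta_0/2$. Proposition \ref{smooth} continues it beyond $T^*$. The continuation is smooth across $T^*$, because the equation determines all time derivatives there. This contradicts maximality. Hence $T^*>T$, which proves existence and \eqref{bound} for smooth data.

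We record that
\begin{equation}\label{C4}
\|\eta\|_{C^4([0,T]\times\Ob)}\leq C(\MM_{N_0}).
\end{equation}
Indeed, $K_{N_0}$ controls $|\nabla\eta|_6$ and $|\nabla v|_6$. By \eqref{sup} these bound $\nabla^4\eta$ and $\nabla^3v$. The remaining derivatives are obtained from the equation.

\paragraph*{Data of finite regularity}
Let $v_0$ be as in Theorem \ref{lwp}, and approximate it by Lemma \ref{dense}. The corresponding smooth solutions exist on a common interval $[0,T]$. They satisfy \eqref{bound}, \eqref{boot} and \eqref{C4} uniformly. A subsequence converges in $C^3([0,T]\times\Ob)$ to a solution $\eta$ of \eqref{lag}, and the associated $\Theta_j$ converge uniformly. The bound \eqref{bound} follows at each time by weak lower semicontinuity. Since $\nabla\eta\in\mathcal B$, each $\eta(t)$ is a diffeomorphism onto its image.

\paragraph*{Uniqueness and dependence on the data}
Let $\tilde\eta\in C^3([0,T]\times\Ob)$ be another solution with the same data and positive Jacobian. By the difference estimate, $\tilde\eta=\eta$ as long as $\nabla\tilde\eta\in\mathcal B$. During that time $|\nabla\tilde\eta-I|\leq\delta_0/2$, so this condition never fails, and $\tilde\eta=\eta$ on $[0,T]$. Finally, the difference estimate and \eqref{C4} give \eqref{lip} with the stated dependence of the constant. This completes the proof of Theorem \ref{lwp}. \hfill$\square$

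\section{Vanishing elasticity limit}\label{vanish}

We prove Theorem \ref{limit}. The fields $\kappa Z_j$, $0\leq\kappa\leq1$, are bounded in $C^\infty(\Ob)$. Hence $T$, \eqref{bound} and \eqref{boot} are uniform in $\kappa$. The solutions are also bounded in $C^3$, with uniformly Lipschitz third derivatives, by \eqref{C4}.

Put $\zeta=\eta^\kappa-\eta^0$, $\bar\eta=\frac12(\eta^\kappa+\eta^0)$ and $\omega=\{\zeta,\bar\eta\}$, and define $\Ab$ as in Section \ref{orig}. By \eqref{divform}, \eqref{cauchy} and \eqref{bil},
\begin{align*}
\p_t^2\zeta-\D_\al(\Ab\nabla\zeta)&=\kappa^2\sum_jZ_j^2\eta^\kappa,\\
\p_t\omega&=\kappa^2\sum_j\LL_j\int_0^t\{Z_j\eta^\kappa,\eta^\kappa\}\,d\tau+O(|\nabla\zeta|).
\end{align*}
Both sums are bounded pointwise, uniformly in $\kappa$. We apply Lemma \ref{basic} with the empty family of vector fields. Since $\zeta=\p_t\zeta=0$ at $t=0$, Gronwall's inequality yields
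\[
\sup_{0\leq t\leq T}\big(\|\zeta\|_{0,\al}+\|\p_t\zeta\|_{0,\al}+\|\nabla\zeta\|_{0,\al+1}\big)\leq C\kappa^2 .
\]
The family $(\eta^\kappa)$ is precompact in $C^3([0,T]\times\Ob)$, and this estimate shows that $\eta^0$ is its only limit point as $\kappa\to0$. This completes the proof of Theorem \ref{limit}. \hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.
\bibitem{AK} L. Andersson and L. Kapitanski, Cauchy problem for incompressible neo-Hookean materials, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{CHWY} R. M. Chen, F. Huang, D. Wang and D. Yuan, Nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics, arXiv:2503.16758.
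\bibitem{CLS} D. Coutand, H. Lindblad and S. Shkoller, A priori estimates for the free-boundary 3D compressible Euler equations in physical vacuum, Comm. Math. Phys. 296 (2010), 559--587.
\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, Arch. Ration. Mech. Anal. 206 (2012), 515--616.
\bibitem{DIT} M. Disconzi, M. Ifrim and D. Tataru, The relativistic Euler equations with a physical vacuum boundary: Hadamard local well-posedness, rough solutions, and continuation criterion, Arch. Ration. Mech. Anal. 245 (2022), 127--182.
\bibitem{Gil} P. A. Gilman, Magnetohydrodynamic ``shallow water'' equations for the solar tachocline, Astrophys. J. 544 (2000), L79--L82.
\bibitem{GL} X. Gu and Z. Lei, Local well-posedness of the three dimensional compressible Euler--Poisson equations with physical vacuum, J. Math. Pures Appl. 105 (2016), 662--723.
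\bibitem{GWe} X. Gu and F. Wang, Well-posedness of the free boundary problem in incompressible elastodynamics under the mixed type stability condition, J. Math. Anal. Appl. 482 (2020), 123529.
\bibitem{GW} X. Gu and Y. Wang, On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations, J. Math. Pures Appl. 128 (2019), 1--41.
\bibitem{Ham} R. S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. 7 (1982), 65--222.
\bibitem{HW} C. Hao and D. Wang, A priori estimates for the free boundary problem of incompressible neo-Hookean elastodynamics, J. Differential Equations 261 (2016), 712--737.
\bibitem{HH} X. Hu and Y. Huang, Well-posedness of the free boundary problem for incompressible elastodynamics, J. Differential Equations 266 (2019), 7844--7889.
\bibitem{IT} M. Ifrim and D. Tataru, The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 405--495.
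\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, Comm. Pure Appl. Math. 68 (2015), 61--111.
\bibitem{LWZ} H. Li, W. Wang and Z. Zhang, Well-posedness of the free boundary problem in incompressible elastodynamics, J. Differential Equations 267 (2019), 6604--6643.
\bibitem{Lin} H. Lindblad, Well posedness for the motion of a compressible liquid with free surface boundary, Comm. Math. Phys. 260 (2005), 319--392.
\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{Liu} T.-P. Liu, Compressible flow with damping and vacuum, Japan J. Indust. Appl. Math. 13 (1996), 25--32.
\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, Well-posedness for the motion of physical vacuum of the three-dimensional compressible Euler equations with or without self-gravitation, Arch. Ration. Mech. Anal. 213 (2014), 763--831.
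\bibitem{Makino} T. Makino, On spherically symmetric motions of a gaseous star governed by the Euler--Poisson equations, Osaka J. Math. 52 (2015), 545--580.
\bibitem{Tr} Y. Trakhinin, Well-posedness of the free boundary problem in compressible elastodynamics, J. Differential Equations 264 (2018), 1661--1715.
\bibitem{WZ} J. Wang and J. Zhang, Low Mach number limit of non-isentropic inviscid elastodynamics with general initial data, arXiv:2412.09941.
\bibitem{Z} J. Zhang, Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics, Arch. Ration. Mech. Anal. 244 (2022), 599--697. Section numbers refer to the arXiv preprint.
\bibitem{Zhong} R. Zhong, The Israel--Stewart equations with a physical vacuum boundary, arXiv:2610.26533.
\bibitem{Zo} T. Zoechling, Local smooth solutions of the free-boundary compressible primitive equations with physical vacuum, arXiv:2609.18387.
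\end{thebibliography}

\end{document}
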